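\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\f}{{\mathbb F}}
\newcommand{\G}{\Gamma}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[Minimal ranks of $n$-universal forms]{The minimal ranks of $n$-universal integral quadratic forms for $n=11$, $12$, and $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive definite integral quadratic form is $n$-universal if every such form of rank $n$ is represented by it. The minimal rank of an $n$-universal form was found by Lagrange, Mordell, and Ko for $n\le5$, and by Oh \cite{Oh00} for $6\le n\le10$. We show that it equals $44$, $61$, and $78$ for $n=11$, $12$, and $13$, respectively.
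\end{abstract}

\maketitle

\section{Introduction}

By a quadratic form of rank $n$ we mean a polynomial
\[
 f(x_1,\dots,x_n)=\sum_{i,j=1}^n f_{ij}x_ix_j
\]
whose matrix $M_f=(f_{ij})$ is symmetric, integral and, unless stated otherwise, positive definite. The form $f$ represents a form $g$ if $M_g=T^tM_fT$ for an integral matrix $T$, and $f$ is $n$-universal if this holds for every $g$ of rank $n$. We write $u(n)$ for the least rank of an $n$-universal form.

Lagrange's theorem gives $u(1)=4$. Mordell \cite{Mo30} and Ko \cite{Ko37} showed that the sum of $n+3$ squares is $n$-universal for $n\le5$, and $u(n)=n+3$ in this range. Mordell \cite{Mo37} then observed that $E_6$ is not represented by any sum of squares. In 2000, Oh \cite{Oh00} proved that
\[
 u(n)=13,\ 15,\ 16,\ 28,\ 30\qquad\text{for } n=6,\ 7,\ 8,\ 9,\ 10.
\]
Recently, Park, Visser, Yatsyna, and Yoon \cite{PVYY} obtained an asymptotic formula for $\log u(n)$. To our knowledge, no exact value has been found for $n\ge11$. In this article we determine the next three.

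\begin{thm}\label{thm:main}
We have $u(11)=44$, $u(12)=61$, and $u(13)=78$.
\end{thm}

As in \cite{Oh00}, the universal forms are assembled from unimodular forms of rank at most $n+3$. The difficulty is that a unimodular form of rank greater than $n$ need not be represented by an $n$-universal form. For $n=12$ and $13$, we exhibit forms of rank $n$ which show that nevertheless no variable can be saved. For $n=11$, exactly one variable can be saved. To prove this, we show that an obstruction would produce a quaternary genus in which every class represents $1$ or $4$, and we then apply Siegel's formula. No computer calculation is used.

We work with lattices rather than forms. A lattice $L$ is a free $\z$-module of finite rank with a positive definite symmetric bilinear form $B$. It is assumed to be integral, except when it arises as a dual or a projection. The norm of $x$ is $Q(x)=B(x,x)$. Vectors of norm $1$ and $2$ are called unit vectors and roots. We write $L^\#$ for the dual, $dL$ for the determinant, and $\ell\to L$ if $L$ represents $\ell$. A lattice is maximal if no larger integral lattice spans the same space. The symbols $A_k$, $D_k$, $E_k$ denote both root lattices and root systems, $\ang{a_1,\dots,a_k}$ is a diagonal lattice, and $I_k=\ang{1,\dots,1}$.

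A unimodular sublattice is an orthogonal summand. As the decomposition of a lattice into indecomposable summands is unique, nonisometric indecomposable unimodular sublattices are mutually orthogonal.

Let $V$ be a positive definite ternary $\q$-space of determinant $d$. It is anisotropic at an odd number of finite primes, and these primes together with $d$ determine $V$. It fails to represent a rational number $a>0$ if and only if there is a prime $p$ such that $V_p$ is anisotropic and $-ad$ is a square in $\q_p$. We then say that $V$ \emph{misses $a$ at $p$}. Our general references are \cite{OM} and \cite{CS}.

\section{Candidates for $n$-universal lattices of minimal rank}

Let $e_1,\dots,e_k$ be the standard basis of $\q^k$, and let $\bar x$ be the projection of $x$ to the hyperplane $\sum x_i=0$. For a set $S$ of indices put
\[
 e_S=\sum_{i\in S}e_i,\qquad s=(\tfrac12,\dots,\tfrac12),\qquad s_S=s-e_S.
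\]
We realize $E_7$ as $\{\bar x: x\in\z^8,\ 4\mid\sum x_i\}$. The minimal vectors of $E_7^\#$ are $\pm\mu_{ab}$, where $\mu_{ab}=\overline{e_a+e_b}$ has norm $3/2$. The vector $\nu=2\bar e_8\in E_7^\#$ has norm $7/2$. Define
\begin{align*}
 \G_{12}&=D_{12}+\z s, & \G_{14}&=(E_7\perp E_7)+\z(\mu_{12},\mu_{12}),\\
 \G_{15}&=\{\bar x:x\in\z^{16},\ 4\mid{\textstyle\sum x_i}\}, & \G_{16}&=(D_8\perp D_8)+\z(s,e_1)+\z(e_1,s).
\end{align*}
The lattice $\G_m$ is odd and unimodular of rank $m$, and has no unit vectors. The respective root systems are $D_{12}$, $E_7E_7$, $A_{15}$, and $D_8D_8$. By Kneser \cite{Kn57}, the only other indecomposable unimodular lattices of rank at most $16$ are $I_1$, $E_8$, and the even lattice $D_{16}^+$. Every lattice of rank $n$ is represented by an odd unimodular lattice of rank $n+3$ (see \cite{CS89}).

For $m=14$ and $15$, the group $O(\G_m)$ is transitive on roots. Let $P_{m-1}$ be the orthogonal complement of a root in $\G_m$. Our candidates, of ranks $44$, $61$, and $78$, are
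\begin{align*}
 T_{11}&=I_{11}\perp E_8\perp\G_{12}\perp P_{13},\\
 T_{12}&=I_{12}\perp E_8\perp\G_{12}\perp\G_{14}\perp\G_{15},\\
 T_{13}&=I_{13}\perp E_8\perp\G_{12}\perp\G_{14}\perp\G_{15}\perp\G_{16}.
\end{align*}
Theorem~\ref{thm:main} follows from Theorems~\ref{thm:lower}, \ref{thm:1213}, and~\ref{thm:11}.

\begin{defn}
A lattice $L$ is \textbf{square-reduced} if $\min L^\#>1$.
\end{defn}

By the Cauchy--Schwarz inequality, this means that there is no nonzero integral linear form $y$ on $L$ for which $Q-y^2$ is positive semidefinite. The condition goes back to Mordell \cite{Mo37}; see also \cite{CS89} and \cite{Pl94}. A square-reduced lattice has no unit vectors.

\begin{lem}\label{lem:red}
For every lattice $L$ there is a square-reduced lattice $L^{\mathrm{red}}$, of rank at most $\rk L$, which represents all square-reduced lattices represented by $L$.
\end{lem}

\begin{proof}
Write
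\begin{equation}\label{eq:dec}
 Q=Q_0+y_1^2+\dots+y_t^2,
\end{equation}
where $Q_0$ is positive semidefinite, the $y_i$ are nonzero integral linear forms, and $t$ is as large as possible. (The trace of a Gram matrix bounds $t$.) Let $L^{\mathrm{red}}$ be $(L,Q_0)$ modulo its radical. It is square-reduced, and each $y_i$ vanishes on every square-reduced sublattice of $L$.
\end{proof}

\section{The lower bound for the minimal rank}

Let $\G$ be one of the $\G_m$ and let $K$ be a primitive sublattice. We call $\ell=K^\perp$ a \emph{$K$-complement} in $\G$. The two projections of $\G$ are $\ell^\#$ and $K^\#$. They induce an isomorphism $\ell^\#/\ell\cong K^\#/K$ which changes the sign of norms modulo $\z$. In particular, $d\ell=dK$, and $\ell$ is maximal if and only if $K$ is. We say that $K$ is \emph{small} if every coset of $K$ in $K^\#$ contains a vector of norm less than $1$.

\begin{lem}\label{lem:crit}
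If $K$ is small, then $K^\perp$ is square-reduced. The same holds if every coset of $K$ in $K^\#$ contains a vector of norm less than $2$, and every root of $\G$ outside $K$ projects to a vector of norm less than $1$ in $K^\#$.
\end{lem}

\begin{proof}
Suppose that $y\in(K^\perp)^\#$ and $0<Q(y)\le1$. Choose a shortest $k\in K^\#$ with $y+k\in\G$. In the first case $y+k$ is a unit vector. In the second it is a root outside $K$ with $Q(k)\ge1$. Both are impossible.
\end{proof}

We use the following maximal lattices, indexed by their determinants:
\begin{gather*}
 K_5=\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right),\qquad
 K_7=\left(\begin{smallmatrix}2&1&1\\1&2&1\\1&1&3\end{smallmatrix}\right),\qquad K_9=\ang{3,3},\\
 K_{15}=A_2\perp\ang5,\qquad K_{15}'=K_5\perp\ang3,\qquad K_{63}=\ang{3,3,7}.
\end{gather*}
The four ternary spaces miss $1$ at $2$, and $\q K_9$ represents neither $1$ nor $2$. Moreover,
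\begin{equation}\label{eq:miss}
 \q K_{15}\text{ misses }3\text{ at }3,\qquad \q K_{63}\text{ misses }2\text{ and }5\text{ at }3.
\end{equation}

Table~\ref{tab:test} fixes embeddings of these lattices, and we call their complements the \emph{test lattices}. The last column lists some irreducible components of the root system of $K^\perp$ and some vectors of norm $3$ in $K^\perp$. In each row these form a set that is connected under the relation $B(x,y)\ne0$, and its span has corank at most $5$ in $K^\perp$. For $K_9$, and for $K_7$ in $\G_{15}$ and $\G_{16}$, the set contains all roots of $K^\perp$ and spans $\q K^\perp$.

\begin{table}[ht]
\caption{The test lattices}\label{tab:test}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|l|l}
\hline
$\G$&$K$&Basis of $K$&Connected set in $K^\perp$\\\hline
$\G_{14}$&$K_7$&$(e_1-e_3,0),\ (e_1-e_4,0),\ (\mu_{12},\mu_{12})$&$E_6$\\
&$K_9$&$(\mu_{12},\mu_{12}),\ (\mu_{34},\mu_{13})$&$D_5D_5,\ (\mu_{67},\mu_{14}),\ (\mu_{15},\mu_{34})$\\
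&$K_{15}$&$(e_3-e_4,0),\ (e_3-e_5,0),\ (\mu_{12},\nu)$&$A_6$\\
&$K_{15}'$&$(e_1-e_5,0),\ (\mu_{12},\mu_{12}),\ (\mu_{34},\mu_{13})$&$D_5,\ (\mu_{67},\mu_{14})$\\\hline
$\G_{15}$&$K_7$&$e_1-e_5,\ e_2-e_5,\ \bar e_{1234}$&$A_1A_{10},\ \bar e_{3678}$\\
&$K_9$&$\bar e_{1234},\ \bar e_{1567}$&$A_2A_2A_8,\ \bar e_{2589}$\\
&$K_{15}$&$e_7-e_8,\ e_7-e_9,\ \bar e_{12345}-\bar e_6$&$A_4A_6,\ \bar e_{1,10,11,12}$\\
&$K_{63}$&$\bar e_{1,9,10,11},\ \bar e_{2,9,12,13},\ \bar e_{123456}-\bar e_{78}$&$A_1A_1A_2A_3,\ \bar e_{3,10,12,14}$\\\hline
$\G_{16}$&$K_7$&$(e_1+e_2,0),\ (e_1+e_3,0),\ (s,e_1)$&$A_4D_7,\ (e_4,-s),\ (s_{2345},e_2)$\\
&$K_{15}$&$(e_1-e_2,0),\ (e_1-e_3,0),\ (s,e_{123})$&$A_4D_5,\ (s_{5678},e_4)$\\
&$K_{63}$&$(s_{5678},e_6),\ (s_{3478},e_7),\ (s,e_{12345})$&$A_1^4A_4,\ (-s_{17},e_1),\ (-s_{35},e_1)$\\\hline
\end{tabular}
\end{table}

The connectedness argument in the next proof is the one used by Plesken \cite{Pl94} to recognize additively indecomposable forms.

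\begin{lem}\label{lem:test}
Every test lattice $\ell\subset\G_m$ is square-reduced. If $\ell$ is contained in a lattice $L$ without unit vectors, then it is orthogonal to every unimodular sublattice of $L$ of rank less than $m$.
\end{lem}

\begin{proof}
The lattices $K_7$, $K_9$, and $K_{15}'$ are small (see Table~\ref{tab:ext} for $K_5$ and $K_7$). For $K_{15}$ and $K_{63}$, every coset has a vector of norm at most $\frac23+\frac45$ and $\frac23+\frac97$, respectively. In these two cases let $w$ be the third basis vector, and let $r\notin K$ be a root. The projection of $r$ to the span of the first two basis vectors has norm at most $2/3$. Table~\ref{tab:test} shows that $|B(r,w)|\le2$, and that this projection vanishes if $|B(r,w)|=2$. Hence Lemma~\ref{lem:crit} applies.

Now let $L=U\perp L'$, with $U$ unimodular of rank less than $m$. Every vector of norm at most $3$ lies in one of the two summands, and so the whole connected set lies in one of them. The projection of $\ell$ to the other summand has rank at most $5$. It is therefore represented by a sum of squares \cite{Ko37}, and it is zero because $\ell$ is square-reduced. If $\ell\subset U$, then Witt's theorem applied to $\q(U\perp I_{m-\rk U})\cong\q\G_m$ shows that $\q K$ represents $1$, which is false. Hence $\ell\subset L'$.
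\end{proof}

Table~\ref{tab:ext} lists some small lattices $K$, together with the norms of the shortest vectors $k$ in the nonzero cosets of $K^\#/K$. Each such $k$ is primitive in $K^\#$, so that $J=K\cap k^\perp$ has determinant $Q(k)\,dK$. This identifies $J$, since $J$ has no unit vectors. Note that $\ang5$ is also small.

\begin{table}[ht]
\caption{Small lattices and their sublattices}\label{tab:ext}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c|c|c}
\hline
$K$&$K_7$&$A_2$&$K_5$&$\ang{2,3}$&$\ang2$&$\ang3$\\\hline
$Q(k)$&$\frac37,\frac57,\frac67$&$\frac23$&$\frac25,\frac35$&$\frac13,\frac12,\frac56$&$\frac12$&$\frac13$\\\hline
$J$&$A_2,K_5,\ang{2,3}$&$\ang2$&$\ang2,\ang3$&$\ang2,\ang3,\ang5$&$0$&$0$\\\hline
\end{tabular}
\end{table}

\begin{lem}\label{lem:ext}
Let $K\subset\G$ be small, and let $L$ be a square-reduced lattice containing $\ell=K^\perp$. For $x\in L$, let $x'$ be the component of $x$ orthogonal to $\ell$.
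\begin{enumerate}
\item If $0<Q(x')<1+\min K^\#$, then $\ell+\z x\to\G$. If $K$ is in the first row of Table~\ref{tab:ext}, then $\ell+\z x\cong J^\perp$ for one of the sublattices $J$ listed under $K$.
\end{enumerate}
Assume from now on that $K$ is in the first row of Table~\ref{tab:ext}.
\begin{enumerate}\setcounter{enumi}{1}
\item Either $J^\perp\to L$ for some $J$ listed under $K$, or the root system of $\ell$ is a union of irreducible components of that of $L$.
\item If $\rk L\le\rk\ell+c$, where $c\le\min(2,\rk K)$, then $L\to J^\perp$ for a sublattice $J$ of corank $c$ in $K$ that occurs in Table~\ref{tab:ext}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $x=y+x'$ with $y\in\ell^\#$, and choose a shortest $k\in K^\#$ with $y+k\in\G$. Then $k\ne0$, for otherwise $x'$ is a unit vector of $L$. Since $Q(x')\equiv Q(k)\pmod\z$, $Q(k)<1$, and $0<Q(x')<1+Q(k)$, we have $Q(x')=Q(k)$. Hence $\ell+\z x\cong\ell+\z(y+k)$. If $k$ is primitive in $K^\#\cong\G/\ell$, this is the complement of $K\cap k^\perp$.

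(2) Let $x=y+x'$ be a root that is neither in $\ell$ nor orthogonal to $\ell$. Then $Q(y)>1$, and $x'\ne0$ because $\ell$ is maximal. So (1) applies.

(3) Let $L'=\{x':x\in L\}$. If $L'=0$, then $L=\ell$ and the claim is clear. Otherwise, the dual of $L'$ lies in $L^\#$ and has minimum greater than $1$. Hermite's inequality gives $\min L'<1$ if $\rk L'=1$, and $\min L'<4/3$ if $\rk L'=2$. As $\min K^\#\ge1/3$, we may apply (1) to a lift of a minimal vector of $L'$. This gives a maximal, hence primitive, sublattice $J^\perp$ of $L$. If it is proper, it has corank one, and we apply (1) again to a generator of the quotient.
\end{proof}

\begin{lem}\label{lem:two}
Let $m=14$ or $15$. Let $L$ be a square-reduced lattice that contains $P=P_{m-1}$ and does not represent $\G_m$. If $\ell\subset L$ is a copy of the test lattice $K_9^\perp\subset\G_m$ or $K_7^\perp\subset\G_{m+1}$, then $\ell$ is orthogonal to $P$.
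\end{lem}

\begin{proof}
Call $P$ and its orthogonal complement in $L$ the two sides. Write $x\in L$ as $y+x'$ with $y\in P^\#$. If $y\ne0$, then $Q(y)\ge3/2$. If $x'\ne0$, then $Q(x')\ge3/2$ by Lemma~\ref{lem:ext}(1). Thus every irreducible root system in $L$ lies on one side. A vector of norm $3$ lies on one side unless $Q(y)=Q(x')=3/2$. In particular, it lies on a given side if its projection to the span of some vectors from that side has norm greater than $3/2$.

We claim that the connected set of Table~\ref{tab:test} lies on one side. The projections of $\bar e_{3678}$ to $\q A_{10}$, of $\bar e_{2589}$ to $\q A_8$, and of $(e_4,-s)$ to $\q D_7$ have norms $24/11$, $14/9$, and $7/4$. In each of these three cases, that vector and all the roots therefore lie on the same side. In the third case so does $(s_{2345},e_2)$, whose projection to $\q(A_4\perp D_7)$ has norm $11/5$.

For $K_9^\perp\subset\G_{14}$, the two listed vectors project to the spans of the two systems $D_5$ with norms $(1,\frac54)$ and $(\frac54,1)$. It suffices to show that both systems lie on the same side. If they do not, then neither vector lies on a side. So some $y\in P^\#$ of norm $3/2$ projects with norm $1$ to the span of a system $D_5\subset P$. Now $P=r^\perp$ has root system $D_6E_7$, and $y+r/2$ is a root of $\G_{14}$ not orthogonal to $r$. Hence $y=(\pm\frac12,\dots,\pm\frac12)\in D_6^\#$. Its projection to the span of any $D_5\subset P$ has norm $0$ or $5/4$, a contradiction. This proves the claim.

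Thus $\ell$ lies on one side. For $K_7$ this side is not $P$, as $P_{13}$ contains no $A_{10}$ and $P_{14}$ contains no $D_7$. For $K_9$ it is not $P$ by Witt's theorem, as $\q K_9$ does not represent $2$.
\end{proof}

\begin{thm}\label{thm:lower}
We have $u(11)\ge44$, $u(12)\ge61$, and $u(13)\ge78$.
\end{thm}

\begin{proof}
An $n$-universal lattice has the form $I_n\perp L_0$. Then $L_0$, and hence $L=L_0^{\mathrm{red}}$, represents every square-reduced lattice of rank at most $n$. Suppose for a contradiction that
\[
 \rk L\le32,\ 48,\ 64\qquad\text{for } n=11,\ 12,\ 13.
\]
We first show that $L$ represents $\G_m$ for all $m\le n+2$. By a component we mean an irreducible component of the root system of $L$. We will apply Lemma~\ref{lem:ext}(2) repeatedly to the complements with the following root systems.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 K&A_2&K_5&\ang2&\ang3\\\hline
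 \G_{12}&&&A_1D_{10}&A_{11}\\
 \G_{14}&A_5E_7&D_5E_6&D_6E_7&E_6E_6\\
 \G_{15}&A_{12}&A_2A_{10}&A_{13}&A_3A_{11}
\end{array}
\]
The test lattice $K_7^\perp\subset\G_{n+3}$ contains $E_6$, $A_{10}$, or $D_7$, according as $n=11$, $12$, or $13$. Let $\Psi$ be the component containing this system. By Lemma~\ref{lem:test}, $\Psi$ is orthogonal to every unimodular sublattice of rank at most $n+2$.

\emph{Step 1: $\G_{12}\to L$.} This is clear for $n\ge12$. If it fails for $n=11$, then $E_8$, $A_1$, $D_{10}$, $A_{11}$, and $\Psi$ are distinct components. Their total rank is at least $36$, which is impossible.

\emph{Step 2: $\G_{14}\to L$ if $n=13$.} Otherwise $D_6$, $E_7$, and two copies of $E_6$ are components. The $A_2$-complement in $\G_{15}$ yields a component $A_{12}$, $A_{13}$, or $A_{15}$. The $K_5$-complement yields a component $A_{10}$, $A_{11}$, $A_{13}$, or $A_{15}$. So the components of type $A$ have total rank at least $13$. Counting also $E_8$, $D_{12}$, and $\Psi$, we get $\rk L\ge25+13+20+7=65$.

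\emph{Step 3: $\G_{n+2}\to L$ if $n=12$ or $13$.} Suppose not. Put $U=E_8\perp\G_{12}$ if $n=12$, and $U=E_8\perp\G_{12}\perp\G_{14}$ if $n=13$. Then $U$ is a summand of $L$.

Assume first that $L$ does not represent $P_{n+1}$, and consider the $A_2$- and $K_5$-complements in $\G_{n+2}$. For $n=12$ they yield the components $A_5E_7$, and either $D_5E_6$ or $E_6E_6$. Together with $U$ and $\Psi$ this gives $\rk L\ge12+11+20+10=53$. For $n=13$ they yield $A_{12}$, and either $A_2A_{10}$ or $A_3A_{11}$, so that $\rk L\ge12+12+34+7=65$.

Hence $L$ contains $P_{n+1}$. As in the proof of Lemma~\ref{lem:two}, each component lies in $P_{n+1}$ or is orthogonal to it. For the components of $U$ only the latter is possible. So the orthogonal complement of $P_{n+1}$ is $U\perp C$, with $\rk C\le n+3$. By Lemmas~\ref{lem:two} and~\ref{lem:test}, the lattice $C^{\mathrm{red}}$ represents the test lattices $K_7^\perp\subset\G_{n+3}$ and $K_9^\perp\subset\G_{n+2}$.

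The second of these contains $\Phi=D_5$ if $n=12$, and $\Phi=A_8$ if $n=13$. In either case $\G_{n+3}$ contains no copy of $\Phi$. The root system of $K_7^\perp$ has rank $11$, and $11+\rk\Phi>n+3$. It is therefore not a union of components of the root system of $C^{\mathrm{red}}$. By Lemma~\ref{lem:ext}(2), $C^{\mathrm{red}}$ contains $J^\perp$ for a binary $J$ in Table~\ref{tab:ext}. By Lemma~\ref{lem:ext}(3), $C^{\mathrm{red}}\to\G_{n+3}$, which contradicts $\Phi\subset C^{\mathrm{red}}$.

\emph{Step 4.} Split off from $L$ one copy of $E_8$ and one of each $\G_m$ with $m\le n+2$. The remaining summand $X$ is square-reduced, of rank at most $12$, $14$, or $15$, respectively. By Lemma~\ref{lem:test}, it represents the three test lattices $K^\perp\subset\G_{n+3}$ with $K$ ternary. Lemma~\ref{lem:ext}(3), applied to $K_7$, gives $X\to J^\perp$ for some $J\subset\G_{n+3}$. By Witt's theorem, all three spaces $\q K$ represent $J$.

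If $n=12$ or $13$, then $J$ is $\ang2$, $\ang3$, or $\ang5$, contrary to \eqref{eq:miss}. If $n=11$, then $J$ is $A_2$, $K_5$, or $\ang{2,3}$. Since $\q K_{15}$ does not represent $3$, we have $J=A_2$. Comparing determinants, we obtain $\q K_{15}'\cong\q(A_2\perp\ang5)=\q K_{15}$. This is absurd, because $K_{15}'$ represents $3$.
\end{proof}

\section{The proof of $n$-universality (the cases $n=12$ and $13$)}

\begin{lem}\label{lem:code}
Let $\mathcal C\subset\f_p^N$ be a subspace of codimension at most $\rho$. If $1\le k\le N-\rho$ and $2k-2\le\rho+1$, then $\mathcal C$ contains a vector whose Hamming weight lies in $[k,\rho+1]$.
\end{lem}

\begin{proof}
Take $k$ rows of a generator matrix in reduced echelon form. Each has weight at most $\rho+1$, so we may assume that each has weight at most $k-1$. Their sum has weight at least $k$. The first partial sum of weight at least $k$ has weight at most $2k-2$.
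\end{proof}

\begin{thm}\label{thm:1213}
For $n=12$ and $13$, the lattice $T_n$ is $n$-universal.
\end{thm}

\begin{proof}
By Kneser's list, $T_n$ represents every odd unimodular lattice of rank $n+3$ other than $I_{n+3}$. So let $\ell\subset I_{n+3}$ have rank $n$. Put $M_j=\{x\in\z^j:3\mid\sum x_i\}$. Apply Lemma~\ref{lem:code} to the annihilator of $\ell$ modulo $3$, with $\rho=n$ and $k=3$. After a signed permutation of the coordinates, we get $\ell\subset M_j\perp I_{n+3-j}$ for some $3\le j\le14$. The lattice $M_{15}+\z\,\frac13(1,\dots,1,-2)$ is unimodular of rank $15$ and has no unit vectors, so it is isometric to $\G_{15}$. It contains $M_j$, and hence $\ell\to\G_{15}\perp I_n$.
\end{proof}

\section{The proof of $n$-universality (the exceptional case $n=11$)}

In this section we also consider positive semidefinite integral forms on $\z^{11}$. Each is represented by a unimodular lattice of rank $14$. We call such a form \emph{ordinary} if it is represented by one having a unit vector, that is, by $I_{14}$, $E_8\perp I_6$, or $\G_{12}\perp I_2$.

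If $U$ is unimodular and $N\subset\q U$ is an integral lattice of any rank, then
\begin{equation}\label{eq:over}
 N+\{x\in U:B(x,N)\subset\z\}
\end{equation}
is a unimodular lattice containing $N$. Indeed, the second summand is $(U+N)^\#$, so the dual of \eqref{eq:over} is $\{x\in U+N:B(x,N)\subset\z\}$, which equals \eqref{eq:over}.

\subsection{Reduction modulo $2$}

The norm of a class in $L/2L$ is defined modulo $4$. We call a nonzero class \emph{singular} if its norm is $0$ modulo $4$.

\begin{lem}\label{lem:four}
Let $m=12$, $14$, or $15$.
\begin{enumerate}
\item Every singular class in $\G_m/2\G_m$ contains a vector of norm $4$.
\item A subspace $W\subset\G_m/2\G_m$ without singular classes has dimension at most $3$. If equality holds, then $B$ is nondegenerate on $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\G_m$ is in the genus of $I_m$, the number of singular classes is $\binom m4+\binom m8+\binom m{12}$. This equals $991$, $4095$, and $8255$, respectively. If $Q(u)=4$, the class of $u$ is singular. Its vectors of norm $4$ are $\pm u$ and the $u-2r$, where $r$ is a root with $B(u,r)=2$.

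In $\G_{12}$, the vectors $\pm2e_i$ and those with four entries $\pm1$ give $1+7920/8=991$ classes. In $\G_{14}$, the vectors in one factor and the sums of roots from different factors give $2\cdot756/12+126^2/4=4095$ classes. In $\G_{15}$, the vectors $e_a+e_b-e_c-e_d$ and the $\bar e_S$ with $|S|=8$ give $10920/6+12870/2=8255$ classes.

(2) The classes of even norm form a subspace $W_0$ of codimension at most one in $W$. On $W_0$, the function $Q/2$ is an anisotropic quadratic form over $\f_2$ with polar form $B$. Hence $\dim W_0\le2$. If $\dim W=3$, then $W_0$ is a nondegenerate plane, and its orthogonal complement in $W$ is spanned by a class of odd norm.
\end{proof}

Suppose that $\ell\subset U$, and that $u\in U$ has norm $4$ and satisfies $B(u,\ell)\subset2\z$. Then \eqref{eq:over} with $N=\z\,u/2$ is Kneser's neighbor $U(u)$, which contains $\ell$ and the unit vector $u/2$. A subgroup of index at most two in $\ell\cap2U$ lies in $2U(u)$. Hence passing from $U$ to $U(u)$ raises the dimension of the image of $\ell$ modulo $2$ by at most one.

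\begin{lem}\label{lem:ord}
\textup{(1)} If a form on $\z^{11}$ is not ordinary, then its determinant is odd. Moreover, for any representation by $\G_{14}$, the annihilator of its image in $\G_{14}/2\G_{14}$ has no singular class.

\noindent\textup{(2)} If $y_1,\dots,y_t$ are integral linear forms on $\z^{11}$ whose reductions modulo $2$ span a space of dimension at most $5$, then $y_1^2+\dots+y_t^2$ is represented by $I_{11}\perp E_8$.
\end{lem}

\begin{proof}
(1) The annihilator $W$ has dimension at least $3$. By Lemma~\ref{lem:four}(1), a singular class in $W$ would give a representation by a neighbor with a unit vector. So $W$ is nondegenerate of dimension $3$. Hence $\f_2^{11}$ maps isometrically onto the nondegenerate space $W^\perp$, and the determinant is odd.

(2) Let $\Lambda=\{x\in\frac12\z^{11}:y_i(x)\in\z\text{ for all }i\}$, so that $[\z^{11}:2\Lambda]\le2^5$. Represent $(\Lambda,\sum y_i^2)$ by a unimodular lattice $U$ of rank $14$. The image of $\z^{11}$ in $U/2U$ has dimension at most $5$. If $U=\G_{14}$, Lemma~\ref{lem:four} lets us pass to a neighbor with a unit vector. If we then have $\G_{12}\perp I_2$, we do the same in the summand $\G_{12}$.

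We arrive at a representation of $(\z^{11},\sum y_i^2)$ by $E_8\perp I_6$ or $I_{14}$ whose image modulo $2$ has dimension at most $7$. In the latter case, Lemma~\ref{lem:code} with $p=2$, $\rho=7$, and $k=3$ puts the image in $D_j\perp I_{14-j}$ for some $3\le j\le8$. Since $D_j\to E_8$, the assertion follows.
\end{proof}

\subsection{Square-reduced lattices of rank $11$}

\begin{thm}\label{thm:key}
Every square-reduced lattice of rank $11$ is represented by $\G_{12}$ or by $P_{13}$.
\end{thm}

\begin{proof}
Let $\ell$ be a counterexample. Every integral overlattice of $\ell$ on $\q\ell$ is also one, so we may assume that $\ell$ is maximal. An ordinary square-reduced lattice of rank $11$ is represented by $\G_{12}$. Hence $\ell$ is not ordinary, and we may assume that $\ell\subset\G_{14}$. Put
\[
 K=\ell^\perp,\qquad V=\q K,\qquad d=dK=d\ell.
\]
The ternary lattice $K$ is maximal. If $V$ represented $a\in\{1,2\}$, then \eqref{eq:over} would give a unimodular lattice of rank $14$ containing $\ell\perp\ang a$. Then $\ell$ would be ordinary or represented by $P_{13}$. So $V$ represents neither $1$ nor $2$.

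By Lemma~\ref{lem:ord}(1), $d$ is odd and $K/2K$ has no singular class. It follows that
\[
 K\otimes\z_2\cong\ang{a_1,a_2,a_3},\qquad a_1\equiv a_2\equiv a_3\equiv d\pmod4,
\]
and that $V_2$ is anisotropic.

\emph{Step 1: a quaternary genus.} Let $M=K\perp\ang1$. We claim that every lattice $M'$ in the genus of $M$ has the following property.
\begin{itemize}
\item[$(*)$] Either $M'$ has a unit vector, or every singular class in $M'/2M'$ contains a vector of norm $4$.
\end{itemize}
Take $M'$ on $\q M$, with $M'_p=\sigma_pM_p$ for isometries $\sigma_p$ that are almost all trivial. Applying $1\perp\sigma_p$ to the localizations of $\G_{14}\perp I_1$, we obtain a unimodular lattice $U$ of rank $15$ in which $M'$ is the orthogonal complement of $\ell$. As $\ell$ is square-reduced, every unit vector of $U$ lies in $M'$. So we may assume that $U\cong\G_{15}$. Let $x\in M'$ have a singular class. By Lemma~\ref{lem:four}(1), there is $u\in x+2U$ of norm $4$. The projection of $u/2$ to $\q\ell$ equals that of $(u-x)/2\in U$. It therefore lies in $\ell^\#$ and has norm at most $1$, so it is zero. Thus $u\in x+2M'$, which proves $(*)$.

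\emph{Step 2: Siegel's formula.} Let $r(a)$ be the weighted average, over the genus of $M$, of the number of vectors of norm $a$. Siegel's formula \cite{Si35} reads
\[
 r(a)=\frac{\pi^2a}{\sqrt d}\prod_p\alpha_p(a),
\]
where $\alpha_p(a)$ is the limit, as $k\to\infty$, of
\[
 p^{-3k}\,\#\{x\in M/p^kM:Q(x)\equiv a\ (\mathrm{mod}\ p^k)\}.
\]
For odd $p$ we have $\alpha_p(1)=\alpha_p(4)$, and we denote this number by $\alpha_p$. Put $\Pi=\pi^2d^{-1/2}\prod_{p>2}\alpha_p$. Let $r^*(4)=r(4)-r(1)$ be the average number of primitive vectors of norm $4$.

For primitive vectors, the density at $2$ may be computed modulo $8$. We have $Q(x+2z)=Q(x)+4(B(x,z)+Q(z))$. So a nonzero class in $M/2M$ of norm $a$ modulo $4$ contributes $1/4$ to $\alpha_2(a)$. The only exception is the class $(1,1,1,1)$, which contributes $0$ or $1/2$.

If $d\equiv3\pmod4$, there are two classes of norm $1$ and three singular classes, none of which is $(1,1,1,1)$. Thus $r(1)=\Pi/2$ and $r^*(4)=3\Pi$, while $(*)$ gives $3r(1)+r^*(4)\ge6$. If $d\equiv1\pmod4$, there are four classes of norm $1$, and $(1,1,1,1)$ is the only singular class. Thus $r(1)=\Pi$ and $r^*(4)\le2\Pi$, while $(*)$ gives $r(1)+r^*(4)\ge2$. Hence $\Pi\ge4/3$ and $\Pi\ge2/3$, respectively.

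For $p\nmid2d$ we have $\alpha_p=1-\bigl(\frac dp\bigr)p^{-2}$, and $\prod_{p>2}(1+p^{-2})=12/\pi^2$. For $p\mid d$, put $c_p=\alpha_p|d|_p^{1/2}/(1+p^{-2})$. Then $\Pi\le12\prod_{p\mid d}c_p$, and so
\begin{equation}\label{eq:mass}
 \prod_{p\mid d}c_p\ge\begin{cases}1/9&\text{if }d\equiv3\pmod4,\\ 1/18&\text{if }d\equiv1\pmod4.\end{cases}
\end{equation}

\emph{Step 3: the determinant.} Since $K$ is maximal, there are two possibilities at a prime $p\mid d$. In both, $\alpha_p$ is found by counting solutions modulo $p$.

If $p\,\|\,d$, then $V_p$ represents all units and
\[
 c_p=\frac{\sqrt p\,(p\pm1)}{p^2+1},
\]
with the minus sign exactly when $V_p$ is anisotropic. Otherwise $K\otimes\z_p\cong\ang{\epsilon,p\epsilon',p\epsilon''}$ with units $\epsilon,\epsilon',\epsilon''$, where $\ang{\epsilon',\epsilon''}$ is anisotropic. Then $V$ misses a unit $a$ at $p$ exactly when $\bigl(\frac{\epsilon a}p\bigr)=-1$, and for such an $a$,
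\[
 c_p=\frac{p+\bigl(\frac{-a}p\bigr)}{p^2+1}.
\]
Table~\ref{tab:c} records the resulting bounds. In addition, $c_p<0.241$ for $p\ge19$, and $c_p\le2/5$ whenever $V_p$ is anisotropic.

\begin{table}[ht]
\caption{Upper bounds for $c_p$}\label{tab:c}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c}
\hline
&$p=3$&$p=5$&$p=7$&$p\ge11$\\\hline
any $p\mid d$&$0.693$&$0.517$&$0.424$&$0.327$\\
$V$ misses $1$ at $p$&$1/5$&$3/13$&$3/25$&$1/10$\\
$V$ misses $2$ at $p$&$2/5$&$2/13$&$3/25$&$1/10$\\\hline
\end{tabular}
\end{table}

Let $V$ miss $1$ at $q_1$ and miss $2$ at $q_2$. The prime $q_2$ is odd, and $q_1=2$ is possible only if $d\equiv7\pmod8$.

Suppose that $d\equiv3\pmod4$, and choose $p\equiv3\pmod4$ with $p\,\|\,d$. As $0.693\cdot\frac2{13}<\frac19$, inequality \eqref{eq:mass} forces $q_2=3$. Then $p\ge7$, and the factors other than $c_3$ have product at least $5/18$. Both $0.424\cdot0.517$ and $0.241$ are less than $5/18$, so $d=9p$ with $p=7$ or $11$. Since $V$ cannot miss both $1$ and $2$ at $3$, we have $q_1=2$. Hence $d=63$.

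Suppose that $d\equiv1\pmod4$, so that $q_1$ is odd. If $q_1=q_2$, then $2$ is a square modulo $q_1$ and $q_1\ge7$. As $V$ is anisotropic at $2$ and $q_1$, it is anisotropic at a third prime. The product in \eqref{eq:mass} is then at most $\frac3{25}\cdot\frac25<\frac1{18}$. So $q_1\ne q_2$, and $c_{q_1}c_{q_2}\ge\frac1{18}$ forces $(q_1,q_2)=(5,3)$. Since $\frac3{13}\cdot\frac25\cdot0.424<\frac1{18}$, we obtain $d=225$.

\emph{Step 4: the case $d=225$.} The space $\q M$ has square determinant and is anisotropic exactly at the finite primes $2$, $3$, and $5$. It therefore carries a $\z$-module $\Omega$ of rank $4$ with quadratic form
\[
 2(x^2+xy+y^2)+5(z^2+zw+w^2).
\]
For $p\mid30$, $\Omega_p$ is the set of all vectors whose norm lies in $\z_p$. For other $p$ it is unimodular. Hence $\Omega$ contains a lattice in the genus of $M$. But $\Omega$ represents neither $1$ nor $4$, which contradicts $(*)$.

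\emph{Step 5: the case $d=63$.} Here $V$ is anisotropic at $2$ and $3$, hence also at $7$, and so $V\cong\q K_{63}$. By \eqref{eq:over}, we may assume that $K$ has an orthogonal basis $v_1,v_2,w$ of norms $3,3,7$. These vectors have both components in $E_7^\#\setminus E_7$. Those of $v_1$ and $v_2$ have norm $3/2$. Those of $w=(w_1,w_2)$ have norms $(\frac32,\frac{11}2)$ or $(\frac72,\frac72)$, up to order.

In the first case, up to sign and a permutation of coordinates, $w_2$ is the projection of $2e_1+e_2-e_3$ or of $e_{3456}-e_1-e_2$. So $B(w_2,\mu)=5/2$ for a minimal vector $\mu$ of $E_7^\#$. The vector $x=(w_1,\mu)$ has norm $3$ and $B(x,w)=4$, and thus $x\notin K$. Its projection to $\ell^\#$ is nonzero and has norm at most $3-\frac{16}7<1$, a contradiction.

In the second case we may take $w=(\nu,\nu)$, since the vectors of norm $7/2$ in $E_7^\#$ form one orbit under the Weyl group. Fix one factor $E_7$, and let $\pm\mu_{ab}$ and $\pm\mu_{a'b'}$ be the components of $v_1$ and $v_2$ in it. Each root $e_8-e_j$ with $j\le7$ has inner product $2$ with $w$. It must be orthogonal to $v_1$ or $v_2$, since otherwise its projection to $\ell^\#$ has norm $2-\frac23-\frac47=\frac{16}{21}$.

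The indices $j\le7$ with $B(e_8-e_j,\mu_{ab})\ne0$ are $a$ and $b$ if $8\notin\{a,b\}$, and there are six such indices otherwise. Hence $a,b,a',b',8$ are distinct. The product of the three inner products among the components of $v_1,v_2,w$ is therefore $(-\frac12)^3$, whatever the signs. This holds in both factors. However, $v_1,v_2,w$ are mutually orthogonal, so the products in the two factors have opposite signs. This contradiction completes the proof.
\end{proof}

\subsection{Arbitrary lattices of rank $11$}

\begin{thm}\label{thm:11}
The lattice $T_{11}$ is $11$-universal.
\end{thm}

\begin{proof}
Let $Q$ be a form of rank $11$ with Gram matrix $A$, and decompose it as in \eqref{eq:dec}.

Suppose first that $Q-\sum_{i\in S}y_i^2$ has even determinant for some set $S$ with $|S|\le2$. This form is ordinary by Lemma~\ref{lem:ord}(1). So $Q$ is represented by $I_{16}$, $E_8\perp I_8$, or $\G_{12}\perp I_4$. The last two lattices are contained in $T_{11}$. In the case of $I_{16}$, Lemma~\ref{lem:code} with $p=2$, $\rho=11$, and $k=5$ shows that $Q$ is represented by $D_j\perp I_{16-j}$ for some $5\le j\le12$. It is then represented by $\G_{12}\perp I_{11}$.

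Now suppose that all these determinants are odd. In particular $\det A$ is odd. Regard the $y_i$ as row vectors and put $g_{ij}=y_iA^{-1}y_j^{\mathsf T}\in\z_2$. For every $S$,
\[
 \det\Bigl(Q-\sum_{i\in S}y_i^2\Bigr)=\det A\cdot\det(\delta_{ij}-g_{ij})_{i,j\in S}.
\]
Taking $|S|=1$ and then $|S|=2$, we see that every $g_{ij}$ is even. Hence the reductions of the $y_i$ modulo $2$ span a totally isotropic subspace for the nondegenerate form $A^{-1}$, and this subspace has dimension at most $5$. By Lemma~\ref{lem:ord}(2), the form $\sum y_i^2$ is represented by $I_{11}\perp E_8$.

Taking $S=\{1,\dots,t\}$, we also see that $\det Q_0$ is odd. So $Q_0$ is positive definite, and it is square-reduced by the maximality of $t$. By Theorem~\ref{thm:key}, it is represented by $\G_{12}\perp P_{13}$. Therefore $Q=Q_0+\sum y_i^2$ is represented by $T_{11}$.
\end{proof}

\end{document}
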